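\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Pic}{\underline{Pic}}
\DeclareMathOperator{\Aut}{\underline{Aut}}
\DeclareMathOperator{\Stab}{Stab}

\title{Generalized Igusa surfaces via homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elliptic surfaces, Picard schemes, wild fibers, homogeneous vector bundles}
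\subjclass[2020]{Primary: 14J27, 14K30. Secondary: 14L15, 14L30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fong, Maccan and Modin which decides when a
contracted product $E\times^G X$ has a singular Picard scheme. Here $G$ is any finite
subgroup scheme of an elliptic curve $E$, acting faithfully on a projective $G$-normal
curve $X$. Both the irregularity of the surface and the wildness of its fibers follow from
one count of sections of a homogeneous bundle on an elliptic curve. The proof needs no
computation in \'etale cohomology, no canonical bundle formula, no Noether formula, and no
structure theory of finite group schemes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the failure of smoothness for Picard schemes of surfaces on which an
elliptic curve acts. Its purpose is to derive the known criterion for this failure from
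Riemann--Roch on curves and the rigidity lemma.

\medskip

The model is Igusa's surface \cite{Igusa}. In characteristic two, take a product of two
elliptic curves, and divide it by the involution which translates the first factor by a
point of order two and acts as $-1$ on the second. The Picard scheme of the quotient has
dimension one, but its tangent space has dimension two.

\medskip

Further quotients of this kind are the (quasi)-bielliptic surfaces of Bombieri and Mumford
\cite{BMIII,BMII} and the examples of Katsura and Ueno \cite[\S 8]{KU}. Liedtke
\cite{Liedtke} studied their Picard schemes, and showed that two wild fibers force the
Picard scheme of an elliptic surface to be singular. Recently, Fong, Maccan and Modin
\cite{FMM} gave one criterion covering all these quotients.

\subsection{Contracted products via equivariantly normal curves}

The ground field $k$ is algebraically closed of characteristic $p>0$. Curves are integral,
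points are closed, and fibers and stabilizers are taken as schemes.

\medskip

Let $G$ be a finite subgroup scheme of an elliptic curve $E$. Following Brion
\cite{Brion}, a curve $X$ with a $G$-action is \emph{$G$-normal} if the only finite
birational $G$-morphisms onto $X$ are isomorphisms. If $X$ is projective and $G$-normal,
then
\[
S=E\times^G X:=(E\times X)/G \qquad\text{and}\qquad Y=X/G
\]
are a smooth projective surface and a smooth projective curve
\cite[\S 4, in particular Proposition 4.17]{Brion}. This is our only use of $G$-normality.
The second projection induces an elliptic fibration $f\colon S\to Y$.

\subsection{The main result}

The tangent space of $\Pic_S$ at the origin is $H^1(S,\O_S)$, and $b_1(S)=2\dim\Pic_S$ for
every smooth projective surface. Thus $\Pic_S$ is singular exactly when the non-negative
integer
\[
\delta_I(S)=h^1(S,\O_S)-\tfrac12 b_1(S)=h^1(S,\O_S)-\dim\Pic_S
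\]
is positive. In \cite{FMM}, a smooth projective surface with $\delta_I(S)>0$ and
$\dim\Aut_S>0$ is called a \emph{generalized Igusa surface}. Write
\[
R^1f_*\O_S=\mathcal{L}\oplus\mathcal{T},
\]
with $\mathcal L$ invertible and $\mathcal T$ torsion. A fiber $F$ of $f$ is \emph{wild} if
$h^0(F,\O_F)\geq 2$. These are the fibers over the support of $\mathcal T$ (see
Lemma~\ref{lem:torsion}). We give a new proof of the following statement.

\begin{theoremA}[{\cite[Theorem A]{FMM}}]\label{thm:A}
Suppose that a finite subgroup scheme $G$ of an elliptic curve $E$ acts faithfully on a
projective $G$-normal curve $X$. Denote by $\pi\colon X\to Y$ the quotient, by $\omega_X$
the dualizing sheaf, and by $f\colon S=E\times^G X\to Y$ the induced fibration. Then
\[
\delta_I(S)=h^0(X,\omega_X)^G-g(Y).
\]
In addition:
\begin{enumerate}
\item For every $x\in X$, the fiber $f^{-1}(\pi(x))$ has multiplicity $|\Stab_G(x)|$.
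\item This fiber is wild whenever $\Stab_G(x)$ is unipotent and nontrivial.
\item The surface $S$ is a generalized Igusa surface exactly when $h^0(Y,\mathcal T)\geq 2$.
This is the case if $f$ has at least two wild fibers, and also if it has a wild fiber $F$
with $h^0(F,\O_F)>2$.
\end{enumerate}
\end{theoremA}

As in \cite{FMM}, this has the following consequence.

\begin{corollaryA}[{\cite[Corollary B]{FMM}}]\label{cor:B}
If $G$ is also unipotent, then $S$ is a generalized Igusa surface in each of these cases:
\begin{enumerate}
\item At least two $G$-orbits in $X$ have nontrivial stabilizers.
\item $Y\cong\P^1$ and $p_a(X)\geq 1$. In this case the action on $X$ cannot be free.
\end{enumerate}
\end{corollaryA}

To our knowledge, the only earlier proof of Theorem~\ref{thm:A} is the one in \cite{FMM}.
It starts from the values of $b_1(S)$, $b_2(S)$ and $p_g(S)$ found by Fong and Maccan
\cite{FM}, who obtain the Betti numbers from $\ell$-adic cohomology and a lifting to
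characteristic zero. The canonical bundle formula and Noether's formula then give
$\chi(\O_S)=0$, and hence the irregularity. For assertion (2), the group $G$ is split into
a linearly reductive and a unipotent factor, and an ideal is descended along a torsor under
the first factor.

\medskip

We use instead a single fact. If $\mathcal V$ is the bundle on an elliptic curve $E/H$
associated with a representation $M$ of $H$, then
\[
h^0(\mathcal V)=h^1(\mathcal V)=\dim\,(M^\vee)^H .
\]
We apply it first to $R^1h_*\O_S$, where $h\colon S\to E/G$ is the \emph{other} projection.
Unlike $f$, this projection has no degenerate fibers, and we read off all the cohomology of
$\O_S$ at once. We then apply it to a power of the conormal bundle of a reduced fiber of
$f$, which gives (2). The dimension of $\Pic_S$ comes from the rigidity lemma. No result of
\cite{FM} or \cite{FMM} is assumed.

\medskip

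The tools are classical. The description of homogeneous bundles by representations goes
back to Miyanishi; see \cite{BrionHom} for the general theory. For (quasi)-bielliptic
surfaces, $h$ is the Albanese fibration used in \cite{BMIII,BMII}. The comparison of the
Albanese variety of an elliptic surface with the Jacobian of its base is standard (see
\cite{KU}), and so is the link between wild fibers and normal bundles (see \cite{BMII}).
From \cite{FMM} we keep the intersection count for (1) and the idea of finding an invariant
function in a proper ideal for (2). We also keep the use of the Leray spectral sequence of
$f$ for (3), which goes back to \cite{BMII}. All these steps are proved below.

\subsection{Structure of the article}

Section~\ref{sec:prelim} contains two short lemmas, the standard facts we quote, and the
notation. In Section~\ref{sec:picard} we compute $\delta_I(S)$, describe the multiple
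fibers, and deduce Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. We do not revisit the
examples of \cite{FMM} or its results in Kodaira dimension zero.

\medskip

\noindent\textbf{AI disclosure.} This text was written by an AI model (Claude).

\section{Preliminaries}\label{sec:prelim}

From here on, $E$, $G$ and $X$ are as in Theorem~\ref{thm:A}.

\subsection{Finite quotients}

We use the basic properties of the quotient of a projective variety by a finite group
scheme; see \cite[\S 12]{Mumford} and \cite[\S 2]{Brion}. The quotient map is finite and
categorical, its set-theoretic fibers are the orbits, and it is a torsor on the open set of
points with trivial stabilizer. Sections of a coherent sheaf on the base of a torsor are
the invariant sections of its pullback. Recall also that a group scheme is \emph{unipotent}
if each of its nonzero representations has a nonzero invariant vector.

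\begin{lemma}\label{lem:free}
The morphism $\pi\colon X\to Y$ is a $G$-torsor over a dense open subset of $Y$. In
particular, $\deg\pi=|G|$.
\end{lemma}

\begin{proof}
As an effective divisor on the smooth curve $E$, the scheme $G$ has only finitely many
closed subschemes, and hence finitely many subgroup schemes $H$. For $H\neq 0$, the closed
subscheme of fixed points $X^H$ differs from $X$ by faithfulness, so it is finite because
$X$ is an integral curve. Thus only finitely many points have a nontrivial stabilizer.
\end{proof}

\subsection{The Albanese variety}\label{sub:albanese}

A pointed smooth projective variety $Z$ has a universal pointed morphism to an abelian
variety $\mathrm{Alb}(Z)$, and the image of $Z$ generates $\mathrm{Alb}(Z)$. This abelian
variety is dual to $(\Pic^0_Z)_{\mathrm{red}}$, so it has dimension $\dim\Pic_Z$; see
\cite[\S 5]{Kleiman}. For a curve it is the Jacobian.

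We need two standard consequences of the rigidity lemma \cite[\S 4]{Mumford}. A pointed
morphism from a product of two projective varieties to an abelian variety is the sum of its
restrictions to the factors. A pointed morphism between abelian varieties is a
homomorphism.

\subsection{Homogeneous bundles on elliptic curves}

Let $H\subset E$ be a finite subgroup scheme, acting by $\gamma\cdot e=e-\gamma$, and let
$\lambda\colon E\to E/H$ be the quotient. A coherent sheaf $\mathcal V$ on $E/H$ is
\emph{associated with} a finite-dimensional representation $M$ of $H$ if there is an
$H$-equivariant isomorphism $\lambda^*\mathcal V\cong\O_E\otimes_k M$.

\begin{lemma}\label{lem:key}
If $\mathcal V$ is associated with $M$, then
$h^0(\mathcal V)=h^1(\mathcal V)=\dim\,(M^\vee)^H$.
\end{lemma}

\begin{proof}
The isogeny $\lambda$ is faithfully flat and $\lambda^*\mathcal V$ is trivial, so
$\mathcal V$ is locally free of degree zero. Riemann--Roch and Serre duality on the
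elliptic curve $E/H$ give $h^0(\mathcal V)=h^1(\mathcal V)=h^0(\mathcal V^\vee)$. Finally,
\[
H^0(E/H,\mathcal V^\vee)=H^0(E,\O_E\otimes_k M^\vee)^H=(M^\vee)^H.\qedhere
\]
\end{proof}

\subsection{Setup}\label{sub:setup}

The group $G$ acts freely on $E\times X$ by $\gamma\cdot(e,x)=(e-\gamma,\gamma x)$. We
write $[e,x]$ for the image of $(e,x)$ in $S$, and consider the diagram
\[
\begin{tikzcd}
E \arrow[d,"\lambda"'] & E\times X \arrow[l] \arrow[r] \arrow[d] & X \arrow[d,"\pi"]\\
E/G & S \arrow[l,"h"'] \arrow[r,"f"] & Y.
\end{tikzcd}
\]
The left square is cartesian, since its vertical arrows are $G$-torsors and its top arrow
is equivariant. We may therefore identify $X$ with the fiber $h^{-1}(0)$, by
$x\mapsto[0,x]$. Then $f|_X=\pi$.

The curve $E$ acts on $S$ by translating the first coordinate, and $h$ is equivariant.
Since $[\gamma,x]=[0,\gamma x]$, this action extends that of $G$ on $X$, and
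$\Stab_E(x)=\Stab_G(x)$ for $x\in X$. As sets, the fibers of $f$ are the $E$-orbits,
because those of $\pi$ are the $G$-orbits. The general fiber of $f$ is $E\times^G G=E$ by
Lemma~\ref{lem:free}, and
\[
f_*\O_S=\bigl(H^0(E,\O_E)\otimes_k\pi_*\O_X\bigr)^G=\O_Y .
\]
As usual, $\omega_X$ carries its canonical $G$-linearization, for which the duality
$H^0(X,\omega_X)=H^1(X,\O_X)^\vee$ is equivariant. We set
\[
g=g(Y),\qquad n=h^0(X,\omega_X)^G,\qquad t=h^0(Y,\mathcal T).
\]

\section{Picard scheme of contracted products}\label{sec:picard}

\subsection{The invariant $\delta_I(S)$ via the two projections}

We compute the two terms of $\delta_I(S)$ in turn.

\begin{proposition}\label{prop:cohomology}
We have $h^1(S,\O_S)=n+1$ and $h^2(S,\O_S)=n$. In particular, $\chi(\O_S)=0$.
\end{proposition}

\begin{proof}
Flat base change in the left square of \S\ref{sub:setup} gives isomorphisms
\[
\lambda^*R^ih_*\O_S\cong\O_E\otimes_k H^i(X,\O_X).
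\]
They are $G$-equivariant, because the square is. Hence $h_*\O_S=\O_{E/G}$, the sheaf
$\mathcal V=R^1h_*\O_S$ is associated with $H^1(X,\O_X)$, and the higher direct images
vanish. By Lemma~\ref{lem:key}, $h^0(\mathcal V)=h^1(\mathcal V)=n$. The Leray spectral
sequence of $h$ degenerates, as its base is a curve. Therefore
\[
h^1(\O_S)=h^1(\O_{E/G})+h^0(\mathcal V)=1+n,\qquad h^2(\O_S)=h^1(\mathcal V)=n.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dimension}
We have $\dim\Pic_S=g+1$.
\end{proposition}

\begin{proof}
Choose a base point in $X\subset S$, and take its image as base point of $Y$. Let
$a\colon S\to A$ be the Albanese morphism and let $J$ be the Jacobian of $Y$. The morphism
$(h,f)\colon S\to E/G\times Y$ is surjective, so the image of $S$ generates $E/G\times J$.
Hence $A$ surjects onto $E/G\times J$, and $\dim A\geq g+1$.

By rigidity, $a([e,x])=u(e)+a(x)$ for a homomorphism $u\colon E\to A$. In particular,
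$a(\gamma x)=u(\gamma)+a(x)$ on $G\times X$. So the morphism $X\to A/u(E)$ is $G$-invariant
and factors through $Y$. Its image is also the image of $S$, which generates $A/u(E)$.
Hence $J$ surjects onto $A/u(E)$, and $\dim A\leq g+1$.
\end{proof}

We now compare these values with the ones given by $f$.

\begin{proposition}\label{prop:delta}
We have $\delta_I(S)=n-g=\max(t-1,0)$.
\end{proposition}

\begin{proof}
The first equality follows from Propositions~\ref{prop:cohomology}
and~\ref{prop:dimension}. The Leray spectral sequence of $f$ and Riemann--Roch on $Y$ give
\[
h^1(\O_S)=g+h^0(\mathcal L)+t,\qquad
0=\chi(\O_S)=\chi(\O_Y)-\chi(\mathcal L)-t=-\deg\mathcal L-t.
\]
Thus $\delta_I(S)=h^0(\mathcal L)+t-1$ and $\deg\mathcal L=-t$. If $t>0$, then
$h^0(\mathcal L)=0$ and $\delta_I(S)=t-1$. If $t=0$, then $h^0(\mathcal L)\leq 1$, so the
non-negative integer $\delta_I(S)$ is zero.
\end{proof}

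The next lemma is standard; compare \cite{BMII} and \cite[\S 2.3]{FMM}.

\begin{lemma}\label{lem:torsion}
A fiber $F=f^{-1}(y)$ is wild if and only if $\mathcal T_y\neq0$. Moreover,
$h^0(F,\O_F)-1\leq\dim_k\mathcal T_y$.
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer at $y$. Over a neighborhood of $y$, push forward the sequence
$0\to\O_S\xrightarrow{z}\O_S\to\O_F\to0$. Since $f_*\O_S=\O_Y$ and $\mathcal L$ has no
torsion, we obtain an exact sequence
\[
0\longrightarrow k\longrightarrow H^0(F,\O_F)\longrightarrow
\mathcal T_y\xrightarrow{\ z\ }\mathcal T_y .
\]
Both assertions follow, because $z$ is nilpotent on $\mathcal T_y$.
\end{proof}

\subsection{Multiple fibers via stabilizers}

The reduced fibers of $f$ are quotients of $E$, so Lemma~\ref{lem:key} applies to them too.

\begin{proposition}\label{prop:fibers}
Let $x\in X$ and $H=\Stab_G(x)$. The fiber $F=f^{-1}(\pi(x))$ has multiplicity $|H|$, and
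it is wild if $H$ is unipotent and nontrivial.
\end{proposition}

\begin{proof}
By \S\ref{sub:setup}, we have $F=mD$, where $D=E\cdot x\cong E/H$ and $m$ is the
multiplicity. The restriction $h|_D$ is the isogeny $E/H\to E/G$. Intersecting with
$X=h^{-1}(0)$ and using Lemma~\ref{lem:free}, we find
\[
|G|=\deg(f|_X)=(F\cdot X)=m\,(D\cdot X)=m\deg(h|_D)=m\,|G|/|H|.
\]
So $m=|H|$.

Now let $H$ be unipotent and nontrivial, so that $m\geq2$. Put $\mathcal I=\O_S(-D)$. The
ideal $\mathcal N=\mathcal I^{m-1}/\mathcal I^m$ of $\O_F=\O_S/\mathcal I^m$ is a line
bundle on $D$, and $E$ acts on it because $D$ is $E$-stable. Let $M$ be its fiber at $x$, a
one-dimensional representation of $H$. The map $(e,w)\mapsto e\cdot w$ identifies
$E\times M$, equivariantly for $H$, with the pullback of $\mathcal N$ to $E$. So
$\mathcal N$ is associated with $M$. As $H$ is unipotent, $(M^\vee)^H\neq0$, and
$\mathcal N$ has a nonzero section by Lemma~\ref{lem:key}. This is a nonzero function on
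$F$ which vanishes on $D$. It is not constant, so $h^0(F,\O_F)\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The formula for $\delta_I(S)$ is in Proposition~\ref{prop:delta}, and (1) and (2) are
Proposition~\ref{prop:fibers}. Since $E$ acts on $S$ with finite stabilizers,
$\dim\Aut_S>0$. So $S$ is a generalized Igusa surface exactly when $\delta_I(S)>0$, which
means $t\geq2$ by Proposition~\ref{prop:delta}. Finally, Lemma~\ref{lem:torsion} gives
\[
t\geq\sum_{F\text{ wild}}\bigl(h^0(F,\O_F)-1\bigr),
\]
and this sum is at least two in both cases listed in (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Subgroup schemes of $G$ are unipotent, so in case (1) there are two wild fibers. In case
(2), the representation $H^0(X,\omega_X)$ is nonzero, so $\delta_I(S)=n\geq1$. Then
$t\geq2$, and some fiber is wild. A reduced fiber has only constant functions, so this
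fiber is multiple, and the corresponding stabilizer is nontrivial.
\end{proof}

\begin{remark}
Assertion (2) of Theorem~\ref{thm:A} extends to every non-diagonalizable stabilizer, if one
quotes a classical criterion which was not needed above. A multiple fiber $mD$ is tame,
that is, not wild, if and only if $\O_D(D)$ has order exactly $m$; see \cite{BMII,KU}, or
the summary in \cite[\S 2.1]{TU}. Here $\O_D(D)$ is associated with a character $\psi$ of
$H$, and by Lemma~\ref{lem:key} its order is the order of $\psi$. Since $m=|H|$, the fiber
is tame if and only if $\psi$ is an isomorphism from $H$ onto $\boldsymbol{\mu}_m$.
\end{remark}

\begin{thebibliography}{FMM26}

\bibitem[BM76]{BMIII}
E.~Bombieri and D.~Mumford,
\emph{Enriques' classification of surfaces in char.~$p$, III},
Invent. Math. \textbf{35} (1976), 197--232.

\bibitem[BM77]{BMII}
E.~Bombieri and D.~Mumford,
\emph{Enriques' classification of surfaces in char.~$p$, II},
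in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[Bri18]{BrionHom}
M.~Brion,
\emph{Homogeneous vector bundles over abelian varieties via representation theory},
arXiv:1805.09531.

\bibitem[Bri22]{Brion}
M.~Brion,
\emph{Actions of finite group schemes on curves},
arXiv:2207.08209.

\bibitem[FM24]{FM}
P.~Fong and M.~Maccan,
\emph{Isotrivial elliptic surfaces in positive characteristic},
arXiv:2405.11602.

\bibitem[FMM26]{FMM}
P.~Fong, M.~Maccan and L.~Modin,
\emph{Generalizations of Igusa surfaces},
arXiv:2611.12201.

\bibitem[Igu55]{Igusa}
J.-I.~Igusa,
\emph{On some problems in abstract algebraic geometry},
Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 964--967.

\bibitem[KU85]{KU}
T.~Katsura and K.~Ueno,
\emph{On elliptic surfaces in characteristic $p$},
Math. Ann. \textbf{272} (1985), 291--330.

\bibitem[Kle05]{Kleiman}
S.~L.~Kleiman,
\emph{The Picard scheme},
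in: Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123},
Amer. Math. Soc., 2005, 235--321.

\bibitem[Lie09]{Liedtke}
C.~Liedtke,
\emph{A note on non-reduced Picard schemes},
J. Pure Appl. Algebra \textbf{213} (2009), 737--741.

\bibitem[Mum70]{Mumford}
D.~Mumford,
\emph{Abelian varieties},
Oxford University Press, 1970.

\bibitem[TU22]{TU}
T.~Togashi and H.~Uehara,
\emph{Elliptic ruled surfaces over arbitrary characteristic fields},
arXiv:2212.00304.

\end{thebibliography}

\end{document}
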